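\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\title{Finite-time blowup and the sharp threshold for global regularity\\ in the fractional BBM equation}
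\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth solutions of the fractional BBM equation
$(1+|\p_x|^s)\p_tu+\p_x(u+u^2)=0$ are known to be global if $s\ge1$. For
$0<s<1$ the question has been open, and the nonlinear stability theory of the
solitary waves is conditional for this reason. In this paper we show that the
condition $s\ge1$ is sharp. On the circle there are analytic initial data which
lead to a singularity in finite time for every $0<s<1$. On the line we construct,
for all $s<1$ sufficiently close to one, asymptotically self-similar solutions
which start from smooth compactly supported data and whose amplitude becomes
infinite in finite time. For these $s$ the data which blow up are dense in the
energy space. In particular, they accumulate at every ground state solitary wave,
although the Hamiltonian-Krein index of each of these waves is zero.
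\end{abstract}

\tableofcontents

\section{Introduction}

We study real-valued solutions of the fractional Benjamin-Bona-Mahony (BBM)
equation
\begin{equation}\label{e:bbm}
\p_tu+\p_xu+\p_t(|\p_x|^su)+\p_x(u^2)=0,\qquad s>0,
\end{equation}
posed either on $\R$ or on $\T=\R/2\pi\mathbb{Z}$. The classical BBM equation is
the case $s=2$, and the regularized Benjamin-Ono equation is the case $s=1$.
Smooth solutions conserve the energy
\begin{equation}\label{e:energy}
E(u)=\dpr{(1+|\p_x|^s)u}{u}\simeq\|u\|_{H^{s/2}}^2 .
\end{equation}
For $s>1/3$ the equation on $\R$ has ground state solitary waves \cite{FL}.
Kapitula and Stefanov \cite{KS} reduced their spectral stability to the evaluation
of a Hamiltonian-Krein index, and orbital stability in $H^{s/2}$ was studied by
Angulo \cite{An}. When $s<1$ an orbital stability statement only applies for as
long as the solution exists. One is thus led to ask whether smooth solutions
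exist for all time.

The answer is yes if $s\ge1$ (see \cite{BC,LPS}). For $0<s<1$ the local theory
was developed by Linares, Pilod, and Saut \cite{LPS}, and an extended lifespan for
small data was obtained by Nilsson \cite{Ni}. The energy controls the Hamiltonian
$\int(u^2/2+u^3/3)$ when $s\ge1/3$, and the computations of Klein and Saut
\cite{KlS} for localized humps show global smooth solutions when $s>1/3$. This
suggests that the threshold for singularity formation is $s=1/3$. To our
knowledge, neither global regularity nor blowup has been proved for any $0<s<1$.

Our goal is to show that the threshold for general data is instead $s=1$. We prove
the following:
\begin{enumerate}
\item[(a)] on $\T$ all smooth solutions are global if and only if $s\ge1$. If
$0<s<1$, the solution with initial value $-\frac12+A\sin x$ breaks down in finite
time for every $A\ne0$ (Theorem~\ref{t:circle});
\item[(b)] on $\R$ there is an $s_0<1$ such that for $s_0<s<1$ there are solutions
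with data in $C_0^\infty(\R)$ for which $\|u(t)\|_{L^\infty}\to\infty$ in finite
time, with a precise rate and profile. The smooth data with this behavior are
dense in $H^{s/2}(\R)$ (Theorem~\ref{t:line}).
\end{enumerate}
We do not settle the problem for decaying data when $0<s\le s_0$. Nor do we claim
that the blowup is stable. It comes from the head-on collision of a positive and a
negative wave, so there is no conflict with the computations in \cite{KlS}.

The proof of (a) is short. It rests on a symmetry of the equation for $u+\frac12$,
together with a singular test function in the spirit of C\'ordoba, C\'ordoba, and
Fontelos \cite{CCF}. In passing to the line there are two obstacles:
\begin{enumerate}
\item[(i)] no decaying function has this symmetry, so we need a singular solution
which is known precisely enough to be perturbed;
\item[(ii)] the self-similar profile solves a nonlocal equation with an unknown
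exponent, and it decays too slowly to have finite energy.
\end{enumerate}
We find the profile by rewriting its equation as a convolution equation in
$\log x$, which at $s=1$ has an explicit solution. A bifurcation of self-similar
solutions at a critical exponent was used for the generalized KdV equation by Koch
\cite{Ko} (also see Lan \cite{La}). The passage from the profile to finite energy
solutions follows a known scheme: dissipativity of the linearization up to a
compact term, as in Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS}, and a
topological choice of the unstable modes, as in C\^ote, Martel, and Merle
\cite{CMM}.

The paper is arranged as follows. Section~\ref{s:prelim} collects standard
estimates and the local theory. Section~\ref{s:circle} treats the periodic problem.
In Section~\ref{s:profile} the profile equation is reformulated and solved.
Section~\ref{s:line} contains the blowup theorem on the line, and in
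Section~\ref{s:waves} it is applied to the solitary waves.

\section{Preliminaries}\label{s:prelim}

The operator $|\p_x|^r$ is the Fourier multiplier with symbol $|k|^r$, and
$\dpr{\cdot}{\cdot}$ is the inner product of $L^2$. We write
\[
\|f\|_{\dot H^r}=\||\p_x|^rf\|_{L^2},\qquad
[f]_j=\int|k|^j|\hat f(k)|\rmd k,\qquad H^\infty=\bigcap_mH^m,
\]
with a sum in place of the integral on $\T$. Introduce the skew-symmetric
operators
\[
\cJ_\la:=\p_x(\la^s+|\p_x|^s)^{-1},\qquad 0\le\la\le1,
\]
so that \eqref{e:bbm} reads $\p_tu+\cJ_1(u+u^2)=0$. If $s<1$ they have the
positive order $1-s$.

\begin{lemma}\label{l:comm}
Let $0<s<1$, and let $m\ge2$ be an integer. For real-valued $g$ and $\phi$, and
uniformly in $\la$,
\begin{align}
|\dpr{\p_x^m\cJ_\la(g\phi)}{\p_x^m\phi}|
&\le C\left([g]_1\|\phi\|_{\dot H^{m-s}}+\|g\|_{\dot H^{m+1-s}}[\phi]_0\right)
\|\phi\|_{\dot H^m},\label{e:lin}\\
|\dpr{\p_x^m\cJ_\la(\phi^2)}{\p_x^m\phi}|
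&\le C[\phi]_1\|\phi\|_{\dot H^{m-s}}\|\phi\|_{\dot H^m}.\label{e:quad}
\end{align}
\end{lemma}

\begin{proof}
The derivative of $k/(\la^s+|k|^s)$ lies between $0$ and $|k|^{-s}$. Hence on the
Fourier side the commutator $[\cJ_\la,g]$ has a kernel which is bounded by
\begin{equation}\label{e:kernel}
C(|k|+|l|)^{-s}|k-l|\,|\hat g(k-l)|.
\end{equation}
By skew-symmetry $\dpr{\cJ_\la(gh)}{h}=\frac12\dpr{[\cJ_\la,g]h}{h}$. With
$h=\p_x^m\phi$, Young's inequality bounds this by
$C[g]_1\|\phi\|_{\dot H^{m-s}}\|\phi\|_{\dot H^m}$. This takes care of the term
$g\p_x^m\phi$ in $\p_x^m(g\phi)$, and of the term $2\phi\p_x^m\phi$ in
$\p_x^m(\phi^2)$. For the remaining terms write $k=l+n$, and use Young's inequality
together with
\[
|k|^{1-s}|k^m-l^m|\le C\left(|n||l|^{m-s}+|n|^{m+1-s}\right),\qquad
|k|^{1-s}|k^m-l^m-n^m|\le C\left(|n||l|^{m-s}+|l||n|^{m-s}\right).\qedhere
\]
\end{proof}

\subsection{The Cauchy problem}\label{s:cauchy}

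Let $0<s<1$. By \eqref{e:quad}, solutions of \eqref{e:bbm} satisfy
$|\p_t\|u\|_{H^m}^2|\le C\|u\|_{H^2}\|u\|_{H^m}^2$ for $m\ge2$. The commutator
identity used above also gives an $L^2$ estimate for the difference of two
solutions. The classical energy method (cf.\ \cite{LPS}) then yields the following
on both $\R$ and $\T$. Each $u_0\in H^\infty$ generates a unique maximal solution
$u\in C^1((T_-,T_+);H^\infty)$, which on compact time intervals depends
continuously on $u_0$. If $T_\pm$ is finite, then $\|u(t)\|_{H^2}\to\infty$ as
$t\to T_\pm$.

If $s\ge1$, then $\cJ_1$ is bounded on $H^m$, so that \eqref{e:bbm} is an ODE in
that space, and $|\p_t\|u\|_{H^m}|\le C[u]_0\|u\|_{H^m}$. The Brezis-Gallouet
inequality $[u]_0\le C+C\|u\|_{H^{1/2}}\log^{1/2}(2+\|u\|_{H^m})$ and the
conservation of \eqref{e:energy} give the known fact that all smooth solutions are
global.

\subsection{Spaces of slowly decaying functions}

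For a fixed $0<\sigma<1/2$ and $m\ge2$, let $X^m$ be the completion of
$C_0^\infty(\R)$ in the Hilbert norm
\[
\|f\|_{X^m}^2:=\|f\|_{\dot H^\sigma}^2+\|f\|_{\dot H^m}^2 .
\]
By Cauchy-Schwarz, $[f]_0+[f]_1\le C\|f\|_{X^2}$, so that $X^m$ embeds in
$L^\infty$. It is an algebra, because
$\|fg\|_{\dot H^r}\le C([f]_0\|g\|_{\dot H^r}+[g]_0\|f\|_{\dot H^r})$. If
$0<b\le\min\{s,1-s\}$, the symbol of $\cJ_\la-\cJ_0$ is bounded by
$\la^b|k|^{1-s-b}$. Consequently,
\begin{equation}\label{e:J}
\|\cJ_\la f\|_{X^m}\le C\|f\|_{X^{m+1}},\qquad
\|(\cJ_\la-\cJ_0)f\|_{X^m}\le C\la^b\|f\|_{X^{m+1}}.
\end{equation}

\section{The periodic problem}\label{s:circle}

Let $0<s<1$, let $u$ be a smooth solution on $\T$, and set $w=u+\frac12$. Then
\[
(1+|\p_x|^s)\p_tw+\p_x(w^2)=0 .
\]
This equation is invariant under $w(t,x)\mapsto-w(t,-x)$, so by uniqueness odd
data give odd solutions. For such a solution write
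\[
w=\sum_{k\ge1}w_k\sin kx,\qquad w^2=F_0+\sum_{k\ge1}F_k\cos kx .
\]
The equation, and the fact that $w(t,0)=0$, become
\begin{equation}\label{e:modes}
(1+k^s)\p_tw_k=kF_k,\qquad F_0=-\sum_{k\ge1}F_k .
\end{equation}

The series $\sum_{k\ge1}k^{s-1}\cos kx$ is the Fourier series of a function which
is continuous on $\T\setminus\{0\}$, and which is asymptotic to a positive multiple
of $|x|^{-s}$ at the origin \cite[Chapter~V]{Zy}. We can therefore fix
$\omega_0\ge1$ such that
\[
\omega(x):=\omega_0+\sum_{k\ge1}k^{s-1}\cos kx\quad\text{satisfies}\quad
C^{-1}|x|^{-s}\le\omega(x)\le C|x|^{-s},\qquad 0<|x|\le\pi .
\]
Define
\[
\psi_k:=\frac{(1+k^s)(2\omega_0-k^{s-1})}{k}>0,\qquad
I(t):=-\pi\sum_{k\ge1}\psi_kw_k(t).
\]
From \eqref{e:modes} we obtain the exact identity
\begin{equation}\label{e:virial}
I'=-\pi\sum_{k\ge1}(2\omega_0-k^{s-1})F_k
=2\pi\omega_0F_0+\pi\sum_{k\ge1}k^{s-1}F_k=\int_{-\pi}^{\pi}\omega w^2\rmd x .
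\end{equation}

Next, $\psi_k\le Ck^{s-1}$ and $|\psi_{k+1}-\psi_k|\le Ck^{s-2}$. Estimating
directly for $k\le1/|x|$, and summing by parts for $k>1/|x|$, we see that the
partial sums of $\sum\psi_k\sin kx$ are uniformly bounded by $C|x|^{-s}$. Hence
$|I|\le C\int\omega|w|\rmd x$. Since $s<1$ the weight $\omega$ is integrable, and
Cauchy-Schwarz turns \eqref{e:virial} into
\[
I'\ge c_0I^2,\qquad c_0=c_0(s)>0 .
\]
If $I(t_0)>0$, then $T_+\le t_0+1/(c_0I(t_0))$. If $I(t_0)<0$, then $T_-$ is
finite. When $w\not\equiv0$ one of these must happen, since by \eqref{e:virial} the
function $I$ is not constant. For $w(0)=A\sin x$ with $A<0$ we have
$I(0)=\pi\psi_1|A|$, and the case $A>0$ follows upon translating by $\pi$. Together
with Section~\ref{s:cauchy}, this proves:

\begin{theorem}\label{t:circle}
All solutions of \eqref{e:bbm} with data in $H^\infty(\T)$ are global if and only
if $s\ge1$. More precisely, if $0<s<1$, then
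\begin{itemize}
\item no nonconstant smooth solution for which $u_0+\frac12$ is odd exists for all
$t\in\R$;
\item the solution with $u_0=-\frac12+A\sin x$, $A\ne0$, satisfies
$T_+\le C(s)/|A|$, and $\|u(t)\|_{H^2}\to\infty$ as $t\to T_+$.
\end{itemize}
\end{theorem}

\section{The self-similar profile}\label{s:profile}

\subsection{The reformulation}

From now on we work on $\R$. At large amplitudes and small scales \eqref{e:bbm} is
approximated by $\p_tu+\cJ_0(u^2)=0$. For an exponent $b$ which is to be
determined, set
\[
\ep:=1-s,\qquad a:=\ep+b,\qquad \la(t):=[a(T-t)]^{1/a}.
\]
The function $\la^{-b}V(x/\la)$ solves the approximate equation if and only if
\begin{equation}\label{e:profile}
\xi V'+bV+\cJ_0(V^2)=0 .
\end{equation}
We look for an odd solution of the form
\begin{equation}\label{e:ansatz}
V(\xi)=-\xi^\ep\Phi(y),\qquad y=\log\xi,\quad\xi>0 .
\end{equation}

The operator $|\p_\xi|^{-s}$ is convolution with $c_\ep|\xi|^{-\ep}$, where
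$c_\ep=[2\Gamma(1-\ep)\sin(\pi\ep/2)]^{-1}$. On odd functions it is given by
\[
|\p_\xi|^{-s}f(\xi)=c_\ep\int_0^\infty\left(|\xi-\eta|^{-\ep}-(\xi+\eta)^{-\ep}\right)f(\eta)\rmd\eta,
\qquad\xi>0.
\]
The substitution $\eta=\xi\rme^{-z}$ shows that it maps $\xi^{2\ep-1}G(y)$ to
$\xi^\ep(K_\ep*G)(y)$, where
\begin{equation}\label{e:K}
K_\ep(z):=\rme^{-3\ep z/2}n_\ep(z),\qquad
n_\ep(z):=c_\ep\left(|2\sinh(z/2)|^{-\ep}-(2\cosh(z/2))^{-\ep}\right).
\end{equation}
The function $n_\ep$ is even and positive. Since
$(V^2)'=\xi^{2\ep-1}(\p_y+2\ep)\Phi^2$, equation \eqref{e:profile} becomes
\[
(\p_y+a)\Phi=(\p_y+2\ep)(K_\ep*\Phi^2).
\]
Let $e_a(y)=\rme^{-ay}$ for $y>0$ and $e_a(y)=0$ for $y<0$. It is then enough to
solve the convolution equation
\begin{equation}\label{e:fixed}
\Phi=\cT_{\ep,b}(\Phi):=h+(\ep-b)\,e_a*h,\qquad h:=K_\ep*\Phi^2 .
\end{equation}
There are two sources of asymmetry in \eqref{e:fixed}. The exponential factor in
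\eqref{e:K} moves a pulse to the left, and the term $e_a*h$ moves it to the right.
The exponent $b\in[0,\ep]$ will be chosen so that the two effects cancel.

\subsection{The limiting problem}

As $\ep\to0^+$ we have $\ep c_\ep\to1/\pi$, and therefore
\[
n_\ep(z)\to n_0(z):=\frac1\pi\log\coth\frac{|z|}2,\qquad
0<n_\ep(z)\le C|2\sinh(z/2)|^{-\ep}n_0(z).
\]
The bound follows from $A^{-\ep}-B^{-\ep}\le\ep A^{-\ep}\log(B/A)$ for $0<A<B$. The
function $n_0$ has a logarithmic singularity at the origin and decays like
$\rme^{-|z|}$. By dominated convergence,
\begin{equation}\label{e:Klimit}
K_\ep\to n_0,\qquad
\ep^{-1}\sinh(3\ep z/2)\,n_\ep\to\tfrac32\,z\,n_0\qquad\text{in }L^1(\R).
\end{equation}
The limiting equation $\Phi=n_0*\Phi^2$ is the one for a solitary wave of the
intermediate long wave equation. The next lemma is thus known (cf.\ Albert and Bona
\cite{AB}), but we include a short proof.

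\begin{lemma}\label{l:sech}
The function $\Phi_0=\sech y$ satisfies $\Phi_0=n_0*\Phi_0^2$. The operator
$\psi\mapsto\psi-2n_0*(\Phi_0\psi)$ is Fredholm of index zero on $H^1(\R)$. Its
kernel is spanned by $\Phi_0'$, and $\Phi_0'$ is not in its range.
\end{lemma}

\begin{proof}
Set $\rme^y=\tan(\alpha/2)$ with $0<\alpha<\pi$, so that $\Phi_0=\sin\alpha$,
$\Phi_0'=\frac12\sin2\alpha$, and $\Phi_0\rmd y=\mathrm{d}\alpha$. In this variable
\[
n_0(y-\tilde y)=\frac1\pi\log\left|\frac{\sin((\alpha+\tilde\alpha)/2)}{\sin((\alpha-\tilde\alpha)/2)}\right|
=\frac2\pi\sum_{j\ge1}\frac{\sin j\alpha\,\sin j\tilde\alpha}{j}.
\]
Thus $\psi\mapsto n_0*(\Phi_0\psi)$ is diagonal in the basis $\{\sin j\alpha\}$ of
$L^2(0,\pi)$, with eigenvalues $1/j$. The case $j=1$ gives the equation, and the
case $j=2$ identifies the kernel. This map is compact on $H^1(\R)$, because
$\Phi_0$, $\Phi_0'$, and $\hat n_0$ vanish at infinity. Finally, since
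$2n_0*(\Phi_0\Phi_0')=\Phi_0'$, the range is orthogonal to $\Phi_0\Phi_0'$, whereas
$\dpr{\Phi_0'}{\Phi_0\Phi_0'}>0$.
\end{proof}

\subsection{Existence of the profile}

\begin{lemma}\label{l:fixed}
For each sufficiently small $\ep>0$ there is a $b\in(0,\ep)$ for which
\eqref{e:fixed} has a positive solution $\Phi\in H^1(\R)$. Moreover, $b/\ep\to1/2$
as $\ep\to0^+$.
\end{lemma}

\begin{proof}
Write $b=\mu\ep$ with $0\le\mu\le1$. All limits below are taken as $\ep\to0^+$, and
are uniform in $\mu$. Multiplication is bounded from $H^1\times H^1$ to
$H^1\cap W^{1,1}$, and
\[
(\ep-b)\|e_a\|_{L^2}=\frac{\ep-b}{\sqrt{2a}}\le\sqrt\ep .
\]
By \eqref{e:Klimit} and Young's inequality, the quadratic map
$\cT_{\ep,b}:H^1\to H^1$ converges to $\Phi\mapsto n_0*\Phi^2$ in the norm of
bounded bilinear maps. In that norm it is also continuous in $\mu$. Consider the
system
\begin{equation}\label{e:LS}
\Phi=\cT_{\ep,b}(\Phi)+\ell\,\Phi_0',\qquad\dpr{\Phi}{\Phi_0'}=0,
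\end{equation}
for $(\Phi,\ell)\in H^1\times\R$. By Lemma~\ref{l:sech}, the limiting system has
the solution $(\Phi_0,0)$, and its linearization there is invertible. Apply the
implicit function theorem, with the bilinear map as the parameter. For small $\ep$
we obtain a solution of \eqref{e:LS} which is continuous in $\mu$, and which
satisfies $\Phi\to\Phi_0$ in $H^1$.

It remains to choose $\mu$ so that $\ell=0$. Set $F=\Phi^2$ and $F_0=\Phi_0^2$. We
have $\dpr{\Phi}{F'}=0$, while $\dpr{\Phi_0'}{F'}\to2\int\Phi_0(\Phi_0')^2>0$. Hence
$\ell=0$ if and only if
\[
D(\ep,\mu):=\ep^{-1}\dpr{\cT_{\ep,b}(\Phi)}{F'}
=\ep^{-1}\dpr{h}{F'}+(1-\mu)\dpr{e_a*h}{F'}
\]
vanishes.

For the first term let $R(z)=\int F(y-z)F'(y)\rmd y$. This function is odd, and it
converges uniformly to the corresponding function $R_0$ for $F_0$. Only the odd
part of $K_\ep$ contributes to $\dpr{h}{F'}=\int K_\ep R\rmd z$, so by
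\eqref{e:Klimit},
\[
\ep^{-1}\dpr{h}{F'}=-\int\ep^{-1}\sinh(3\ep z/2)\,n_\ep R\rmd z
\to-\frac32\int z\,n_0R_0\rmd z .
\]
Using $n_0*F_0=\Phi_0$ we compute
\[
\int z\,n_0R_0\rmd z=\iint(y-x)n_0(y-x)F_0(x)F_0'(y)\rmd x\rmd y
=\int y\,(F_0'\Phi_0-F_0\Phi_0')\rmd y=-\frac13\int\Phi_0^3\rmd y .
\]
For the second term, $(e_a*h)'=h-a\,e_a*h$ and
$\|a\,e_a*h\|_{L^\infty}\le a\|h\|_{L^1}\le C\ep$. Thus
$\dpr{e_a*h}{F'}\to-\int\Phi_0^3\rmd y$. Altogether,
\[
D(\ep,\mu)\to\left(\mu-\frac12\right)\int\Phi_0^3\rmd y .
\]
By the intermediate value theorem $D(\ep,\cdot)$ has a zero, which tends to $1/2$.
The corresponding $\Phi$ is a nonzero solution of \eqref{e:fixed}. It is positive
because $K_\ep>0$ and $b<\ep$.
\end{proof}

\begin{proposition}\label{p:profile}
There is an $s_0\in(1/2,1)$ such that for $s_0<s<1$, and with $b$ as in
Lemma~\ref{l:fixed}, equation \eqref{e:profile} has an odd solution
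$V\in C^\infty(\R)$. It satisfies $|V(\xi)|\ge c\,\xi^{-b}$ for $\xi\ge1$ and some
$c>0$. If $\frac12-b<\sigma<\frac12$, then $V\in X^m$ for every $m$.
\end{proposition}

\begin{proof}
Write \eqref{e:fixed} as $\Phi=\kappa*\Phi^2$, where
$\kappa=K_\ep+(\ep-b)e_a*K_\ep$. The kernel $K_\ep$ and its derivative decay like
$\rme^{sz}$ at $-\infty$ and like $\rme^{-(1+2\ep)z}$ at $+\infty$. At the origin
they are $O(|z|^{s-1})$ and $O(|z|^{s-2})$, respectively. Consequently,
$|\hat\kappa(k)|\le C(1+|k|)^{-s}$, and $\rme^{rz}\kappa\in L^1$ for $-s<r<a$. The
first fact and the algebra property of Sobolev spaces give $\Phi\in H^\infty$.

We next show that
\begin{equation}\label{e:decay}
|\Phi^{(j)}(y)|\le C_{j,r}\,\rme^{-ry},\qquad -s<r<a,\quad j\ge0 .
\end{equation}
The bounded weight $\rho_N=\min\{\rme^{ry},N\}$ satisfies
$\rho_N(y)\le(1+\rme^{r(y-x)})\rho_N(x)$. Since $\Phi$ vanishes at infinity,
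\[
\|\rho_N\Phi\|_{L^\infty}\le C\|\rho_N\Phi^2\|_{L^\infty}
\le\tfrac12\|\rho_N\Phi\|_{L^\infty}+C'
\]
with constants independent of $N$. This is \eqref{e:decay} for $j=0$. The general
case follows by induction in the same way, because $(\Phi^2)^{(j)}$ equals
$2\Phi\Phi^{(j)}$ plus products of lower derivatives.

Define $V$ by \eqref{e:ansatz}. To prove that it is smooth at the origin, consider
the radial function $g(x)=-V(|x|)/|x|$ on $\R^3$. Integration over spheres shows
that \eqref{e:fixed} is the same as
\[
g(x)=G(x)+(\ep-b)\int_0^1t^{b}G(tx)\rmd t,\qquad
G(x)=\mathrm{const}\cdot\int_{\R^3}|x-\tilde x|^{s-3}g(\tilde x)^2\rmd\tilde x .
\]
By \eqref{e:decay} we have $g\le C_\nu|x|^{-\nu}$ for each $0<\nu\le1$. Hence $G$,
and then $g$, is bounded. The Riesz potential raises local H\"older regularity by
any amount less than $s$, and the average over dilations preserves it. By
iteration $g\in C^\infty(\R^3)$, so that $V\in C^\infty(\R)$.

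It now follows from \eqref{e:decay} that $|V^{(j)}(\xi)|\le C(1+|\xi|)^{-b'-j}$ for
each $b'<b$. This justifies the derivation of \eqref{e:fixed}, so $V$ solves
\eqref{e:profile}. It also shows that a smooth localization of $V$ to
$|\xi|\sim2^n$ has $\dot H^r$ norm $O(2^{n(1/2-r-b')})$, whence $V\in X^m$. Finally,
$\Phi\ge(\ep-b)e_a*h\ge c\,\rme^{-ay}$ for $y\ge0$, which is the lower bound.
\end{proof}

\section{The blowup theorem on the line}\label{s:line}

Fix $s\in(s_0,1)$, and fix $b$, $V$, and $\sigma$ as in
Proposition~\ref{p:profile}. For a small $\la_0>0$ let $T=\la_0^a/a$, so that
$\la(0)=\la_0$. Introduce the similarity variables
\begin{equation}\label{e:sim}
u(t,x)=\la^{-b}\left[V(\xi)+\phi(\tau,\xi)\right],\qquad
\xi=x/\la,\qquad\la=\la_0\rme^{-\tau}.
\end{equation}
The interval $0\le t<T$ corresponds to $0\le\tau<\infty$. By \eqref{e:profile},
equation \eqref{e:bbm} is equivalent to
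\begin{equation}\label{e:phi}
\p_\tau\phi+\xi\p_\xi\phi+b\phi
=-\cJ_\la(2V\phi+\phi^2+\la^b\phi)-\la^b\cJ_\la V-(\cJ_\la-\cJ_0)(V^2).
\end{equation}
We write this as $\p_\tau\phi=\cL\phi+\cN$, where
\[
\cL\phi:=-\xi\p_\xi\phi-b\phi-2\cJ_0(V\phi),\qquad
\cN:=-\cJ_\la(\phi^2+\la^b\phi+\la^bV)-(\cJ_\la-\cJ_0)(V^2+2V\phi).
\]
The terms $\xi\p_\xi\phi+b\phi$ come only from the change of variables
\eqref{e:sim}. Energy identities and Duhamel's formula are justified in the original
variables, where these terms are absent. By scaling, they contribute
$-(r+b-\frac12)\|\phi\|_{\dot H^r}^2$ to $\frac12\p_\tau\|\phi\|_{\dot H^r}^2$.

\subsection{The linearized flow}

We do not need to count the unstable eigenvalues of $\cL$. It is enough to know
that their number is finite.

\begin{lemma}\label{l:group}
The equation $\p_\tau\phi=\cL\phi$ defines a strongly continuous semigroup
$\cS(\tau)$ on $X^2$. There are a number $0<\gamma\le\min\{b,1/4\}$, a finite rank
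projection $P$ commuting with $\cS(\tau)$, and an inner product $(\cdot,\cdot)$ on
the range of $P$, with norm $|\cdot|$, such that
\[
\|\cS(\tau)(1-P)\|_{X^2\to X^2}\le C\rme^{-2\gamma\tau},\qquad
(\cL z,z)\ge-\frac\gamma2|z|^2\quad\text{for }z\in\operatorname{Range}(P).
\]
\end{lemma}

\begin{proof}
In the original variables the equation is $\p_t\psi+2\cJ_0(v\psi)=0$, where
$v=\la^{-b}V(x/\la)$ is continuous in $t<T$ with values in each $X^m$. By
\eqref{e:lin} and the algebra property,
\begin{equation}\label{e:form}
|\dpr{\cJ_0(v\psi)}{\psi}_{X^m}|\le C\|v\|_{X^{m+1}}\|\psi\|_{X^m}^2,\qquad m\ge2.
\end{equation}
Friedrichs' method (truncation in frequency) therefore gives a unique solution for
data in $\bigcap_mX^m$, and the solution operator extends by density to $X^2$. This
defines $\cS(\tau)$. Set $d=\sigma+b-\frac12>0$ and
$\cQ(\phi)=\dpr{\cJ_0(V\phi)}{\phi}_{X^2}$. By \eqref{e:form} the form $\cQ$ extends
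boundedly to $X^2$, and the energy identity gives
\begin{equation}\label{e:S1}
\|\cS(1)\phi\|_{X^2}^2\le\rme^{-2d}\|\phi\|_{X^2}^2+4\int_0^1|\cQ(\cS(\tau)\phi)|\rmd\tau .
\end{equation}

We claim that $\cQ(\phi_n)\to0$ whenever $\phi_n\rightharpoonup0$ in $X^2$. By
\eqref{e:form} and density, in proving this we may replace $V$ by a function in
$C_0^\infty$. Write
\[
\cQ(\phi)=\dpr{\cJ_0(V\phi)}{\phi}_{\dot H^\sigma}
+\dpr{\cJ_0(2V'\phi'+V''\phi)}{\phi''}+\tfrac12\dpr{[\cJ_0,V]\phi''}{\phi''}.
\]
Since $\cJ_0$ has order less than one, the first two terms tend to zero by Rellich's
theorem. By \eqref{e:kernel}, the restriction of $[\cJ_0,V]$ to the frequencies
$|l|\le N$ is Hilbert-Schmidt, and the remainder has norm $O(N^{-s})$. Thus
$[\cJ_0,V]$ is compact on $L^2$, and the claim follows.

By \eqref{e:S1} and dominated convergence,
$\limsup\|\cS(1)\phi_n\|_{X^2}\le\rme^{-d}$ for every weakly null sequence of unit
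vectors. The distance from $\cS(1)$ to the compact operators is therefore less than
one; that is, the semigroup is quasi-compact. The spectrum of the generator of a
quasi-compact semigroup in the closed right half-plane consists of finitely many
eigenvalues of finite algebraic multiplicity, and the semigroup decays
exponentially on the complementary spectral subspace \cite[Theorem~V.3.7]{EN}. Let
$P$ be the (real) spectral projection for these eigenvalues, and take $\gamma$
small. On the range of $P$ the eigenvalues of $\cL+\gamma/2$ have positive real
part, so Lyapunov's theorem provides the inner product.
\end{proof}

\subsection{The nonlinear problem}

Let $u_*\in H^\infty(\R)$ be given, and let $\delta>0$ be small. The constants $C$
below do not depend on $\delta$, $\la_0$, or $u_*$. Since $C_0^\infty$ is dense in
$X^2$, there is a finite-dimensional space $Y\subset C_0^\infty$ which $P$ maps
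isomorphically onto its range. Choose $\tilde V\in C_0^\infty$ with
$\|\tilde V-V\|_{X^3}\le\delta$. Then take any $\la_0$ so small that
\[
\la_0^b\le\delta^2,\qquad
\|\la_0^bu_*(\la_0\,\cdot)\|_{X^3}\le\la_0^{\sigma+b-1/2}\|u_*\|_{X^3}\le\delta .
\]
We consider the initial data
\begin{equation}\label{e:data}
u_0(x)=u_*(x)+\la_0^{-b}(\tilde V+\zeta)(x/\la_0),\qquad\zeta\in Y .
\end{equation}
For each $z$ in the ball $B=\{z\in\operatorname{Range}(P):|z|\le\delta\}$ there is
exactly one $\zeta$ for which $P\phi(0)=z$. It depends affinely on $z$, and
$\|\zeta\|_{X^3}+\|\phi(0)\|_{X^3}\le C\delta$.

\begin{lemma}\label{l:trap}
If $\delta$ is sufficiently small, there is a $z\in B$ for which the solution
exists on $[0,T)$ and satisfies $\|\phi(\tau)\|_{X^3}\le C\delta\rme^{-\gamma\tau}$
for all $\tau\ge0$.
\end{lemma}

\begin{proof}
Set $r(\tau)=\rme^{\gamma\tau}|P\phi(\tau)|$. Suppose that on some interval
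$[0,\tau_1]$,
\begin{equation}\label{e:boot}
r(\tau)\le\delta,\qquad\|\phi(\tau)\|_{X^3}\le\delta^{3/4}\rme^{-\gamma\tau}.
\end{equation}
By \eqref{e:J}, the algebra property, and $\gamma\le b$,
\begin{equation}\label{e:N}
\|\cN\|_{X^2}\le C\left(\|\phi\|_{X^3}^2+\la^b\right)\le C\delta^{3/2}\rme^{-\gamma\tau}.
\end{equation}
Duhamel's formula for $(1-P)\phi$ and Lemma~\ref{l:group} then give
$\|\phi\|_{X^2}\le C\delta\rme^{-\gamma\tau}$.

The derivative lost in \eqref{e:N} is recovered by an energy estimate for
\eqref{e:phi}. The term $\la^b\cJ_\la\phi$ drops out by skew-symmetry, so
Lemma~\ref{l:comm} and \eqref{e:J} yield
\[
\tfrac12\p_\tau\|\phi\|_{\dot H^3}^2\le-\tfrac52\|\phi\|_{\dot H^3}^2
+C\left(\|\phi\|_{\dot H^{3-s}}+\|\phi\|_{X^2}+\la^b\right)\|\phi\|_{\dot H^3}.
\]
Since $\|\phi\|_{\dot H^{3-s}}\le\|\phi\|_{\dot H^2}^s\|\phi\|_{\dot H^3}^{1-s}$,
Young's inequality implies
\[
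\p_\tau\|\phi\|_{\dot H^3}^2\le-\|\phi\|_{\dot H^3}^2+C\delta^2\rme^{-2\gamma\tau}.
\]
As $2\gamma<1$, we conclude that $\|\phi\|_{X^3}\le C\delta\rme^{-\gamma\tau}$. For
small $\delta$ this improves the second bound in \eqref{e:boot}, so it holds for as
long as $r\le\delta$. Together with the conservation of energy it bounds
$\|u\|_{H^2}$ on bounded $\tau$-intervals. Thus the solution also continues to exist
for as long as $r\le\delta$.

Suppose that for every $z\in B$ there is a first time $\tau_z\ge0$ at which
$r=\delta$. At this time Lemma~\ref{l:group} and \eqref{e:N} give
\[
r'(\tau_z)\ge\frac\gamma2\delta-C\delta^{3/2}>0 .
\]
By this transversality, and the continuous dependence on the data, $\tau_z$ is
continuous in $z$. It is zero on $\p B$. Hence
$z\mapsto\rme^{\gamma\tau_z}P\phi(\tau_z)$ is a retraction of $B$ onto $\p B$, which
contradicts Brouwer's theorem. For some $z$ we therefore have $r<\delta$ for all
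$\tau\ge0$.
\end{proof}

For this solution $V+\phi(\tau)\to V$ uniformly. We use this fact to locate $b$
more precisely. Since $H^{s/2}$ embeds in $L^q$ for $q=2/\ep$, the conservation of
energy gives
\[
\|V+\phi(\tau)\|_{L^q}=\la^{b-\ep/2}\|u(t)\|_{L^q}\le C\la^{b-\ep/2}E(u_0)^{1/2}.
\]
If $b>\ep/2$, Fatou's lemma would imply that $V=0$. If $b=\ep/2=1/q$, it would imply
that $V\in L^q$. Both conclusions contradict the lower bound in
Proposition~\ref{p:profile}, so $b<\ep/2$.

Now keep $\delta$ and $\tilde V$ fixed, and let $\la_0\to0$. The function
$\tilde V+\zeta$ stays in a bounded subset of a finite-dimensional subspace of
$C_0^\infty$. By \eqref{e:data} the support of $u_0-u_*$ shrinks to the origin, and
\[
\|u_0-u_*\|_{H^{s/2}}=O(\la_0^{\ep/2-b})\to0,\qquad T=\la_0^a/a\to0 .
\]
We have arrived at the following:

\begin{theorem}\label{t:line}
There is an $s_0<1$ such that for each $s\in(s_0,1)$ there exist an exponent
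$0<b<(1-s)/2$ and a nonzero odd function $V\in C^\infty(\R)$, vanishing at
infinity, with the following property. For every $u_*\in H^\infty(\R)$ and every
$\eta>0$ there is a function
\[
\chi\in C_0^\infty((-\eta,\eta)),\qquad\|\chi\|_{H^{s/2}}<\eta,
\]
such that the smooth solution of \eqref{e:bbm} with $u(0)=u_*+\chi$ blows up at a
time $T<\eta$. With $\la(t)=[(1-s+b)(T-t)]^{1/(1-s+b)}$, it satisfies
\[
\lim_{t\to T^-}\ \sup_{\xi\in\R}\left|\la(t)^b\,u(t,\la(t)\xi)-V(\xi)\right|=0 .
\]
In particular, $\|u(t)\|_{L^\infty}$ is asymptotic to a positive multiple of
$(T-t)^{-b/(1-s+b)}$. The exponent $b/(1-s+b)$ tends to $1/3$ as $s\to1^-$.
\end{theorem}

\begin{remark}
The choice $u_*=0$ gives blowup from compactly supported smooth data of arbitrarily
small energy. Thus the condition $s\ge1$ in the global theory on the line cannot be
replaced by $s\ge s_1$ for any $s_1<1$, even for solutions of small energy.
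\end{remark}

\begin{remark}
Beyond the condition $s>1/2$, the closeness of $s$ to one was used only in
Lemma~\ref{l:fixed}. The blowup construction applies for any $s\in(1/2,1)$ for
which \eqref{e:fixed} has a nonzero solution in $H^1(\R)$ with $0<b<1-s$.
\end{remark}

\section{Application to solitary waves}\label{s:waves}

Let $1/2<s<1$, and let $Q\in H^\infty(\R)$ be the ground state of
$|\p_x|^sQ+Q-Q^2=0$. For each $c>1$ equation \eqref{e:bbm} has the solitary wave
$U_c(x-ct)$, where
\[
U_c(x)=(c-1)\,Q\left((1-1/c)^{1/s}x\right).
\]
Frank and Lenzmann \cite{FL} showed that the operator $c|\p_x|^s+c-1-2U_c$ has one
negative eigenvalue, and that its kernel is spanned by $U_c'$. In this situation the
index theorem for BBM-like problems in \cite{KS} states that the Hamiltonian-Krein
index is zero if $\p_cE(U_c)>0$. By scaling,
\[
E(U_c)=(c-1)^{2-1/s}c^{1/s}\|Q\|_{L^2}^2
+(c-1)^{3-1/s}c^{1/s-1}\|Q\|_{\dot H^{s/2}}^2 .
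\]
All of the exponents are positive, so $\p_cE(U_c)>0$. Taking $u_*=U_c$ in
Theorem~\ref{t:line} gives:

\begin{corollary}\label{c:waves}
Let $s_0<s<1$ and $c>1$. The wave $U_c$ has Hamiltonian-Krein index zero, and is
therefore spectrally stable. Nevertheless, every neighborhood of $U_c$ in the
energy space $H^{s/2}(\R)$ contains smooth data whose solutions become unbounded in
an arbitrarily short time.
\end{corollary}

\begin{remark}
Corollary~\ref{c:waves} is consistent with conditional orbital stability, because
the singularity carries very little energy. It shows that, within the class of
smooth or bounded solutions, the restriction of such a stability theorem to the
interval of existence cannot be removed.
\end{remark}

\end{document}
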